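\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Nef}{\textup{Nef}}
\newcommand{\Pef}{\textup{Psef}}
\newcommand{\NS}{\textup{N}^1}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fano varieties whose effective divisors are nef]{A short proof of Druel's theorem on Fano varieties whose effective divisors are nef}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from Serre duality Druel's classification of the locally factorial canonical Fano varieties $X$ with $\Nef(X)=\Pef(X)$ and $\rho(X)=\dim X$.
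\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a normal complex projective variety $X$, write $\NS(X)$ for the real vector space spanned by the numerical classes of Cartier divisors, and $\rho(X)$ for its dimension. Ample classes and effective classes generate two closed convex cones
$$\Nef(X)\subset\Pef(X)\subset\NS(X).$$
When $X$ is Fano, the equality of these cones is very restrictive. For a Fano manifold it implies $\rho(X)\le\dim X$, by a result of Wi\'sniewski \cite[Theorem 2.2]{wisn}. Druel extended this bound to singular varieties and described the extremal case.

\begin{thm}[{\cite[Theorem 1.1]{druel}}]\label{thm:main}
Let $X$ be a locally factorial canonical $\mathbb{Q}$-Fano variety such that $\Nef(X)=\Pef(X)$. Then $\rho(X)\le\dim X$. If $\rho(X)=\dim X$, then $X$ is a product of varieties each of which is a double cover of some $(\p^1)^m$ with reduced branch divisor of type $(2,\ldots,2)$.
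\end{thm}

The factors with $m=1$ are projective lines. Building on this theorem, Ou treated in \cite{ou} the case where $\rho(X)=\dim X-1$ and $X$ is smooth in codimension $2$.

The only earlier proof of Theorem \ref{thm:main} that we know of is Druel's. It is an induction on the dimension, set up with Ambro's canonical bundle formula \cite{ambro}. The inductive step rests on two results about finite morphisms between Fano varieties \cite[Theorem 1.3 and Proposition 1.4]{druel}. Both depend on a statement about del Pezzo fibrations of degree $\le 2$ on Gorenstein Fano threefolds \cite[Lemma 5.3]{druel}. That statement in turn uses the classification of varieties of minimal degree, and results from \cite{jr} and \cite{pcs} on Fano threefolds whose anticanonical divisor is not very ample.

The proof given here needs none of these results. Beyond standard theorems, recalled in Section \ref{section:notation}, it uses a single numerical identity.

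\medskip

Here is the plan. Suppose that $\rho(X)=\dim X=n$, and set $N=\{1,\ldots,n\}$. As in \cite{druel}, there are $n$ contractions $X\to\p^1$ whose product $X\to(\p^1)^N$ is finite. For $I\subset N$, let
$$X\longrightarrow Y_I\longrightarrow(\p^1)^I$$
be the Stein factorization of the projection, and let $d_I$ be the degree of its finite part. We abbreviate $J\cup\{i\}$, $J\cup\{i,j\},\ldots$ to $Ji$, $Jij,\ldots$, and for distinct $i,j\in N\setminus J$ we set
\begin{equation}\label{eq:delta}
\delta_{ij}(J)=\frac{d_J\,d_{Jij}}{d_{Ji}\,d_{Jj}}.
\end{equation}
This is a positive integer. The Hilbert polynomial of $Y_I$ turns out to be $\sum_{J\subset I}d_J\prod_{j\in J}t_j$, and by Serre duality it has a center of symmetry. This gives the identity \eqref{eq:key} between the integers \eqref{eq:delta}, with the following consequence.

\begin{prop}\label{prop:key}
Let $X$ be as in Theorem \ref{thm:main}, with $\rho(X)=\dim X$. Let $J\subset N$, and let $i,j,k\in N\setminus J$ be distinct.
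\begin{enumerate}
\item We have $\delta_{ij}(J)\le\delta_{ij}(Jk)\le 2\,\delta_{ij}(J)$.
\item If $\delta_{ij}(J)>1$, then $\delta_{ik}(Jj)=1$.
\end{enumerate}
\end{prop}

Now take a minimal set $I$ with $d_I>1$. A few lines suffice to deduce from the proposition that $d_I=2$ and that $Y_I$ is a factor of $X$.

\medskip

Lemmata \ref{lemma:bound}, \ref{lemma:targets} and \ref{lemma:surface} are versions of Lemma 4.9, Corollary 4.8 and Proposition 6.1 of \cite{druel}. We prove them from scratch, but the ideas come from there and, for Lemma \ref{lemma:targets}, from \cite[Lemma 5-1-5]{kmm}. What is new is Proposition \ref{prop:key} and the way the theorem is derived from it.

The method has several precedents. Recognizing a Fano variety from its Hilbert polynomial goes back at least to Kobayashi and Ochiai \cite{ko}. The symmetry of the Euler characteristic about half the canonical class was studied by Beltrametti, Lanteri and Sommese \cite{bls}. For a smooth threefold our identity amounts to $c_1c_2=24$, a relation exploited by Mori and Mukai \cite{mm}. Watanabe \cite{watanabe} has recently obtained product decompositions of Fano varieties of small nef complexity from Hilbert polynomials in several variables.

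\section{Notation and conventions}\label{section:notation}

The ground field is $\mathbb{C}$, and varieties are integral. Our terminology for singularities is that of \cite{km}. A \emph{$\mathbb{Q}$-Fano variety} is a normal projective variety whose anticanonical divisor is $\mathbb{Q}$-Cartier and ample. A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibers. Its general fiber is normal, hence irreducible. Given variables $t_j$, we write $t^J=\prod_{j\in J}t_j$.

\begin{say}[Mori theory]\label{say:mori}
Let $X$ be a canonical $\mathbb{Q}$-Fano variety, and let $\phi\colon X\to Y$ be a contraction.
\begin{enumerate}
\item The variety $X$ is Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{km}.
\item The cone $\Nef(X)$ is rational polyhedral, and nef Cartier divisors on $X$ are semiample \cite[Theorems 3.7 and 3.3]{km}.
\item A line bundle on $X$ of degree zero on every curve contracted by $\phi$ is the pullback of a line bundle on $Y$ \cite[Theorem 3.7]{km}.
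\item We have $R^q\phi_*\sO_X=0$ for $q>0$ \cite[Theorem 1-2-5]{kmm}. Hence $\chi(X,\phi^*\sL)=\chi(Y,\sL)$ for every line bundle $\sL$ on $Y$. Applying this also to the contraction of $X$ to a point gives $\chi(\sO_Y)=\chi(\sO_X)=1$.
\end{enumerate}
\end{say}

\begin{say}[Riemann--Roch and duality]\label{say:rr}
Let $Y$ be a projective variety. By \cite[Theorem 18.3 and Corollary 18.3.1]{fulton}, there is a rational cycle class $\textup{Td}(Y)$, equal to $[Y]$ plus terms of lower dimension, such that
\begin{equation}\label{eq:rr}
\chi\big(Y,\sO_Y(D)\big)=\int_Y e^D\cap\textup{Td}(Y)
\end{equation}
for every Cartier divisor $D$. The right-hand side defines a polynomial function $\chi_Y$ on $\NS(Y)$. If $Y$ is normal and Cohen--Macaulay and $K_Y$ is Cartier, then Serre duality gives
\begin{equation}\label{eq:serre}
\chi_Y(K_Y-D)=(-1)^{\dim Y}\chi_Y(D).
\end{equation}
This polynomial identity holds on a lattice, and therefore for every $D\in\NS(Y)$.
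\end{say}

\section{Contractions}

In this section we bound $\rho(X)$ and study the varieties $Y_I$. From here until the end of the proof of Theorem \ref{thm:main}, $X$ satisfies the hypotheses of that theorem, and $n=\dim X\ge1$.

\begin{lemma}\label{lemma:bound}
We have $\rho(X)\le n$. If $\rho(X)=n$, then there are contractions $f_1,\ldots,f_n\colon X\to\p^1$ such that $f=(f_1,\ldots,f_n)$ is finite and the classes $H_i$ of $f_i^*\sO_{\p^1}(1)$ form a basis of $\NS(X)$.
\end{lemma}

\begin{proof}
Set $\rho=\rho(X)$. Any extremal ray $F_1$ of $\Nef(X)$ belongs to a chain of faces
$$\{0\}=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_\rho=\Nef(X).$$
By \ref{say:mori}(2), there are contractions $\psi_s\colon X\to Z_s$ and ample Cartier divisors $A_s$ on $Z_s$ such that the class of $D_s=\psi_s^*A_s$ lies in the relative interior of $F_s$. For $s\ge1$ and $m\gg0$ the divisor $mD_s-D_{s-1}$ is nef. So $\psi_{s-1}$ contracts every curve contracted by $\psi_s$, and $\psi_{s-1}=g\circ\psi_s$ for some $g\colon Z_s\to Z_{s-1}$.

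Suppose that $\dim Z_s=\dim Z_{s-1}$. Then $g^*A_{s-1}$ is big, so $mg^*A_{s-1}-A_s$ is linearly equivalent to an effective divisor for some $m>0$. Its pullback $mD_{s-1}-D_s$ is then nef, because $\Pef(X)=\Nef(X)$. Since $F_{s-1}$ is a face, this forces $D_s\in F_{s-1}$, which is absurd. Thus
$$0=\dim Z_0<\dim Z_1<\cdots<\dim Z_\rho\le n,$$
and $\rho\le n$.

If $\rho=n$, then $Z_1$ is a smooth curve, and $Z_1\cong\p^1$ by \ref{say:mori}(4). Let $f_1,\ldots,f_n$ be the contractions obtained in this way from $n$ linearly independent extremal rays. The class $H_1+\cdots+H_n$ is interior to $\Nef(X)$, hence ample. So $f$ is finite.
\end{proof}

\begin{say}
We assume from now on that $\rho(X)=n$, and fix $f\colon X\to(\p^1)^N$ as in the lemma. Define $Y_I$, $d_I$ and $\delta_{ij}(J)$ as in the introduction, and let $\phi_I\colon X\to Y_I$ be the contraction. Then $\dim Y_I=|I|$, $Y_N=X$, and $d_I=1$ for $|I|\le1$. For $J\subset I$ there is an induced contraction $Y_I\to Y_J$. For $i\in I$, we also write $H_i$ for the pullback to $Y_I$ of a point of the $i$-th factor.
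\end{say}

\begin{lemma}\label{lemma:targets}
Let $I\subset N$.
\begin{enumerate}
\item The variety $Y_I$ is flat over $(\p^1)^I$, and hence Cohen--Macaulay.
\item Every prime divisor $D$ on $Y_I$ is Cartier and numerically equivalent to a linear combination of the $H_i$ with $i\in I$. Moreover, $\phi_I^*D$ is a prime divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $f$ factors into finite surjective morphisms
$$X\longrightarrow W=Y_I\times(\p^1)^{N\setminus I}\overset{h}{\longrightarrow}(\p^1)^N.$$
Since $X$ is Cohen--Macaulay, $f_*\sO_X$ is locally free. Since $W$ is normal, the trace makes $h_*\sO_W$ a direct summand of $f_*\sO_X$. So $h$ is flat, and (1) follows.

For (2), choose a prime divisor $E\subset X$ mapping onto $D\times(\p^1)^{N\setminus I}$. It is Cartier because $X$ is locally factorial. Write $E\equiv\sum_{l\in N}c_lH_l$. If $j\notin I$, then $E$ misses a general fiber of $X\to(\p^1)^{N\setminus\{j\}}$, so that
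$$0=E\cdot\prod_{l\ne j}H_l=c_j\,d_N.$$
Thus $E\equiv\sum_{i\in I}c_iH_i$. By \ref{say:mori}(3), $\sO_X(E)$ is the pullback of a line bundle on $Y_I$. Its sections descend as well, since $(\phi_I)_*\sO_X=\sO_{Y_I}$. So $E=\phi_I^*D'$ for an effective Cartier divisor $D'$ with support $\phi_I(E)=D$, say $D'=mD$. As $D$ is Cartier at its generic point, $m$ divides the multiplicity of $\phi_I^*D'$ along $E$, which is $1$. Hence $D=D'$, and (2) follows.
\end{proof}

\begin{lemma}\label{lemma:integer}
Each $\delta_{ij}(J)$ is a positive integer.
\end{lemma}

\begin{proof}
Let $C_i$, $C_j$ and $S$ be the fibers of $Y_{Ji}$, $Y_{Jj}$ and $Y_{Jij}$ over a general point of $Y_J$. These are varieties, and there are finite surjective morphisms
$$S\longrightarrow C_i\times C_j\longrightarrow\p^1\times\p^1.$$
The composite has degree $d_{Jij}/d_J$, and the second map has degree $(d_{Ji}/d_J)(d_{Jj}/d_J)$. So $\delta_{ij}(J)$ is the degree of the first map.
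\end{proof}

\section{Hilbert polynomials}

In this section we compute $\chi_{Y_I}$ and derive Proposition \ref{prop:key} from its symmetry.

\begin{lemma}\label{lemma:hilbert}
For every $I\subset N$, we have $\chi_{Y_I}\big(\sum_{i\in I}t_iH_i\big)=\sum_{J\subset I}d_J\,t^J$.
\end{lemma}

\begin{proof}
Call the left-hand side $P_I(t)$. Since $H_i^2=0$, formula \eqref{eq:rr} reads
$$P_I(t)=\int_{Y_I}\prod_{i\in I}(1+t_iH_i)\cap\textup{Td}(Y_I).$$
So $P_I$ is a linear combination of the $t^J$ with $J\subset I$, and the coefficient of $t^I$ is $\prod_{i\in I}H_i=d_I$. By \ref{say:mori}(4), $P_I(t)=\chi_X\big(\sum_{i\in I}t_iH_i\big)$ for every $I$. Hence $t^J$ has the same coefficient in $P_I$ as in $P_J$, namely $d_J$.
\end{proof}

\begin{lemma}\label{lemma:surface}
If $|I|=2$, then $d_I=1$.
\end{lemma}

\begin{proof}
Write $I=\{i,j\}$, and let $C$ be any scheme-theoretic fiber of $Y_I\to Y_{\{i\}}=\p^1$. Its pullback to $X$ is prime, by Lemma \ref{lemma:targets}(2) applied to $\{i\}$. So $C$ is an integral curve. By Lemma \ref{lemma:hilbert},
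$$\chi(\sO_C)=\chi_{Y_I}(0)-\chi_{Y_I}(-H_i)=1,$$
and therefore $C\cong\p^1$. Thus $Y_I$ is a Hirzebruch surface. It has a second contraction onto a curve, namely $Y_I\to Y_{\{j\}}$. So it is $\p^1\times\p^1$, and the two contractions are the two projections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Set $I=Jijk$. By Lemma \ref{lemma:targets}, $Y_I$ is Cohen--Macaulay, $K_{Y_I}$ is Cartier, and $K_{Y_I}\equiv-2\sum_{l\in I}p_lH_l$ for some $p\in\mathbb{R}^I$. By \eqref{eq:serre}, the polynomial $P_I$ of Lemma \ref{lemma:hilbert} satisfies $P_I(-2p-t)=(-1)^{|I|}P_I(t)$. Differentiate once with respect to each $t_l$ with $l\in J$. We get $Q(-2p-t)=-Q(t)$, where
$$Q(t)=d_J+d_{Ji}t_i+d_{Jj}t_j+d_{Jk}t_k+d_{Jjk}t_jt_k+d_{Jik}t_it_k+d_{Jij}t_it_j+d_It_it_jt_k.$$
So $Q$ and its second derivatives vanish at $-p$. The vanishing of the second derivatives gives
$$p_i=\frac{d_{Jjk}}{d_I},\qquad p_j=\frac{d_{Jik}}{d_I},\qquad p_k=\frac{d_{Jij}}{d_I},$$
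and then $Q(-p)=0$ becomes
$$d_{Ji}p_i+d_{Jj}p_j+d_{Jk}p_k-2d_Ip_ip_jp_k=d_J.$$
Divide this equation by $d_Ip_ip_jp_k$, and set
\begin{align*}
a&=\delta_{jk}(Ji), & b&=\delta_{ik}(Jj), & c&=\delta_{ij}(Jk),\\
a_0&=\delta_{jk}(J), & b_0&=\delta_{ik}(J), & c_0&=\delta_{ij}(J).
\end{align*}
The first term becomes $d_{Ji}d_I/(d_{Jij}d_{Jik})=a$, and likewise the next two become $b$ and $c$. The right-hand side becomes $d_Jd_I^2/(d_{Jij}d_{Jik}d_{Jjk})$, which equals $a_0bc$ by \eqref{eq:delta} and is symmetric in $i,j,k$. Hence
\begin{equation}\label{eq:key}
a+b+c-2=a_0\,b\,c=a\,b_0\,c=a\,b\,c_0.
\end{equation}

All six numbers are positive integers by Lemma \ref{lemma:integer}. To solve \eqref{eq:key}, permute $i,j,k$ so that $a\le b\le c$, and rewrite the first equality as
$$(a_0-1)bc+(b-1)(c-2)+(b-a)=0.$$
The three terms are nonnegative; for the middle one, note that $c=1$ implies $b=1$. So all three vanish. This gives $a=b=1$ or $a=b=c=2$, and then \eqref{eq:key} determines $a_0$, $b_0$ and $c_0$. The two possibilities are:
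\begin{itemize}
\item $(a_0,b_0,c_0)=(a,b,c)=(1,1,c)$;
\item $(a_0,b_0,c_0)=(1,1,1)$ and $(a,b,c)=(2,2,2)$.
\end{itemize}
In either case, assertions (1) and (2) hold for every ordering of $i,j,k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to read off the factors of $X$ from the degrees $d_I$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is Lemma \ref{lemma:bound}, so suppose that $\rho(X)=n$. Call $I\subset N$ a \emph{block} if $d_I>1$ and $d_J=1$ for all $J\subsetneq I$. By Lemma \ref{lemma:surface}, a block has at least three elements.

\medskip

\noindent\textit{Step 1. If $I$ is a block, then $Y_I\to(\p^1)^I$ is a double cover with reduced branch divisor of type $(2,\ldots,2)$.}

For distinct $i,j,k\in I$, the definition of a block gives
$$\delta_{ij}\big(I\setminus\{i,j,k\}\big)=1\qquad\text{and}\qquad\delta_{ij}\big(I\setminus\{i,j\}\big)=d_I.$$
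So $d_I=2$ by Proposition \ref{prop:key}(1). The cover is flat by Lemma \ref{lemma:targets}(1). Hence it is the spectrum of an algebra $\sO\oplus\sL^{-1}$, where $\sL$ is a line bundle and the multiplication is given by a section of $\sL^{\otimes2}$. The divisor of this section is the branch divisor, and it is reduced because $Y_I$ is normal. Let $(\ell_i)_{i\in I}$ be the type of $\sL$. By Lemma \ref{lemma:hilbert},
$$\prod_{i\in I}(t_i+1)+\prod_{i\in I}(t_i+1-\ell_i)=\sum_{J\subset I}d_J\,t^J=\prod_{i\in I}(t_i+1)+\prod_{i\in I}t_i.$$
Therefore $\ell_i=1$ for all $i\in I$, as required.

\medskip

\noindent\textit{Step 2. If $I$ is a block and $I\subset M\subset N$, then $d_M=d_I\,d_{M\setminus I}$.}

By Proposition \ref{prop:key}(1), the positive integers \eqref{eq:delta} do not decrease when $J$ grows. Let $i\in I$ and $k\in M\setminus I$, and pick $j\in I\setminus\{i\}$. Then
$$\delta_{ij}\big(M\setminus\{i,j,k\}\big)\ge\delta_{ij}\big(I\setminus\{i,j\}\big)=2,$$
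so $\delta_{ik}\big(M\setminus\{i,k\}\big)=1$ by Proposition \ref{prop:key}(2). Using monotonicity again, we get $\delta_{ik}(J)=1$ for all $J\subset M\setminus\{i,k\}$. In other words, the ratio $d_{Ji}/d_J$ does not change when $k$ is added to $J$. Adding the elements of $M\setminus I$ one at a time, we find that
$$\frac{d_{Ai\cup(M\setminus I)}}{d_{A\cup(M\setminus I)}}=\frac{d_{Ai}}{d_A}\qquad\text{for all } i\in I\text{ and }A\subset I\setminus\{i\}.$$
The product of these equalities along a maximal chain of subsets of $I$ is $d_M/d_{M\setminus I}=d_I$.

\medskip

\noindent\textit{Step 3. Conclusion.}

Every set $M$ with $d_M>1$ contains a block. Starting from $N$, remove blocks until the remaining set $M$ has $d_M=1$, and then split $M$ into singletons. By Step 2, this yields a partition $N=I_1\sqcup\cdots\sqcup I_r$ into blocks and singletons with $d_N=d_{I_1}\cdots d_{I_r}$. So the finite surjective morphism
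$$(\phi_{I_1},\ldots,\phi_{I_r})\colon X\longrightarrow Y_{I_1}\times\cdots\times Y_{I_r}$$
has degree one. Its target is normal, so it is an isomorphism. A block contributes a factor of the required form by Step 1. A singleton contributes $\p^1$, which is the double cover of $\p^1$ branched at two points.
\end{proof}

\begin{rem}
The version for pairs \cite[Theorem 9.1]{druel} follows, as observed there. If $(X,B)$ is a locally factorial canonical pair with $-(K_X+B)$ ample and $\Nef(X)=\Pef(X)$, then $B$ is nef. So $-K_X$ is ample, and Theorem \ref{thm:main} applies to $X$.
\end{rem}

Druel showed that ``locally factorial'' cannot be weakened to ``Gorenstein'' in Theorem \ref{thm:main}. His example also shows where our argument needs this hypothesis.

\begin{exmp}[{see \cite[Example 9.2]{druel}}]
Let $X=(\p^1)^4/\{\pm1\}$, where $-1$ acts by $x\mapsto-x$ on each factor. This is a Gorenstein canonical Fano variety with $\Nef(X)=\Pef(X)$ and $\rho(X)=4$. For $I\neq\emptyset$ we have $Y_I=(\p^1)^I/\{\pm1\}$ and $d_I=2^{|I|-1}$. Thus Lemma \ref{lemma:surface} fails. So does Proposition \ref{prop:key}, since $\delta_{ij}(\emptyset)=2$ and $\delta_{ij}(\{k\})=1$. The reason is that $K_{Y_I}$ is not Cartier when $|I|=3$, so that \eqref{eq:serre} is not available.
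\end{exmp}

\begin{thebibliography}{KMM87}

\bibitem[Amb05]{ambro}
F.~Ambro, \emph{The moduli $b$-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BLS10]{bls}
M.~C. Beltrametti, A.~Lanteri, and A.~J. Sommese, \emph{Hilbert curves of polarized varieties}, J. Pure Appl. Algebra \textbf{214} (2010), 461--479.

\bibitem[Dru16]{druel}
S.~Druel, \emph{On Fano varieties whose effective divisors are numerically eventually free}, Math. Res. Lett. \textbf{23} (2016), 771--804. Statement numbers refer to the preprint {\tt arXiv:1411.2413} of November 2014.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

\bibitem[JR06]{jr}
P.~Jahnke and I.~Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. \textbf{142} (2006), 422--432.

\bibitem[KM98]{km}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

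\bibitem[KMM87]{kmm}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~283--360.

\bibitem[KO73]{ko}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[MM83]{mm}
S.~Mori and S.~Mukai, \emph{On Fano $3$-folds with $B_2\ge2$}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, pp.~101--129.

\bibitem[Ou15]{ou}
W.~Ou, \emph{Fano varieties with $\Nef(X)=\Pef(X)$ and $\rho(X)=\dim X-1$}, {\tt arXiv:1508.00182}, 2015.

\bibitem[PCS05]{pcs}
V.~V. Przyjalkowski, I.~A. Cheltsov, and K.~A. Shramov, \emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{69} (2005), no.~2, 145--204.

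\bibitem[Wat26]{watanabe}
K.~Watanabe, \emph{Nef complexity of klt Fano varieties: the full spectrum and classification below two}, Preprint {\tt arXiv:2610.27676}, 2026.

\bibitem[Wi\'s91]{wisn}
J.~A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
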